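\documentclass{article}
\usepackage{amsmath, amsthm, amsfonts}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}{Definition}[section]
\numberwithin{equation}{section}

\def\proof{{\noindent\bf Proof:}\ }
\newcommand\eproof{\unskip\enskip\null\nobreak\hfill $\sqcup\llap{$\sqcap$}$\par\medskip}
\newcommand{\IZ}{{\mathbb Z}}
\newcommand{\IE}{{\mathbb E}}
\newcommand{\IP}{{\mathbb P}}
\newcommand{\ep}{\varepsilon}

\begin{document}

\title{\Large {\bf Ergodicity of Interacting Fleming-Viot Processes with Mutation and Diploid Selection}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A single colony with two alleles and two-way mutation has one
equilibrium, whatever the fitnesses. We determine the diploid
fitnesses for which this remains true in every system of colonies
linked by migration. It does so if and only if the dominance of the
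fitter allele lies between $1/3$ and $1$, or the two homozygotes are
equally fit and the heterozygote is at least as fit. In all other
cases there are periodic, finite range migration kernels on $\IZ^2$
with arbitrarily many extremal stationary distributions. In
particular, every asymmetric heterozygote advantage admits a phase
transition, which is caused by genetic drift.
\end{abstract}

\section{Introduction}

Interacting Fleming-Viot processes model a population divided into
countably many colonies, in which allele frequencies change through
migration, mutation, selection and genetic drift. With two alleles
they reduce to the diffusion form of the stepping-stone model.

For one colony and positive mutation rates, the two-allele process is
reversible and Wright's formula gives its only stationary distribution.
Feng, Schmuland, Vaillancourt and Zhou \cite{fsvz} showed that
migration destroys reversibility when mutation is irreducible. There is
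then no Gibbsian description of the equilibrium to start from, and the
first question is whether the equilibrium is unique. If it is, the
long-run genetic composition depends only on the present evolutionary
forces. If not, it also depends on the history of the population.

Uniqueness is known mainly in situations where a dual process can be
controlled. Additive selection with two alleles was treated in
\cite{su86}, haploid selection with finitely many types in \cite{dg11},
and general models with sufficiently strong parent independent mutation
in \cite{dg99}. Symmetric heterozygote advantage has a dual of
branching and annihilating walks \cite{bem07}, and a duality of this
kind underlies the complete convergence theorems for related particle
systems in \cite{ss08} and \cite{cp14}. Without genetic drift,
heterozygote advantage gives a globally stable equilibrium under any
migration \cite{hs16}, while the mutation-selection equation can be
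bistable if the dominance of the fitter allele is below $1/3$ (see
\cite{bu00}). It is therefore natural to expect uniqueness whenever
the deterministic equation is not bistable, and in particular under
every heterozygote advantage.

We show that this expectation is false, and give the complete answer
for two alleles (Theorem~\ref{main}). If the dominance lies in
$[1/3,1]$, or the heterozygote advantage is exactly symmetric, then the
process is exponentially ergodic at a rate that depends on neither the
geography nor the strength of selection. For all other non-constant
fitnesses, ergodicity fails on some periodic geography in $\IZ^2$. The
main case is a heterozygote advantage with unequal homozygotes
(Theorem~\ref{bal}). However slight the inequality, the system can have
any prescribed number of equilibria for all small mutation rates, and
any prescribed number of polymorphic equilibria without mutation. We
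know of no earlier example of multiple equilibria maintained by
spatially uniform balancing selection at one locus.

The mechanism is as follows. Genetic drift makes weakly connected
colonies nearly monomorphic. If two such colonies supply migrants in
very unequal amounts, the allele with the less fit homozygote does much
better when both carry it than when only one does. This cooperation
can outweigh saturation, and it produces a threshold. We turn the
threshold into a majority rule and apply Toom's stability theorem
\cite{toom}. The use of many parallel copies to make an unreliable
component reliable goes back to von Neumann \cite{vn56}. The proof of
ergodicity follows a neutral label within one allele, a device used
for other purposes in \cite{df16}. Our kernels are periodic and
strongly directed. Whether asymmetric heterozygote advantage is always
ergodic under fully translation invariant migration remains open.

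\section{Model}

Let $I$ be a countable set of colonies, and let $m(\xi,\xi')\geq0$ be
the rate at which individuals in $\xi$ are replaced by migrants from
$\xi'$. We assume
\[
\rho:=\sup_{\xi\in I}\sum_{\xi'\in I}m(\xi,\xi')<\infty .
\]
In the notation of \cite{fsvz}, $m=\rho a$, except that we allow
$a(\xi,\xi)>0$, so that the total immigration rate may vary between
colonies. The type space is $\{0,1\}$, and $p_\xi$ is the frequency of
allele $1$ in colony $\xi$. With $\sigma(p):=\sqrt{p(1-p)}$ and
independent Brownian motions $W_\xi$, the process solves
\begin{equation}\label{sde}
dp_\xi=\Big[\sum_{\xi'}m(\xi,\xi')(p_{\xi'}-p_\xi)+F(p_\xi)\Big]dt
+\sigma(p_\xi)\,dW_\xi ,
\end{equation}
where
\begin{equation}\label{drift}
F(p)=sf(p)+u(1-p)-vp .
\end{equation}
Here $u,v\geq0$ are the mutation rates, and $s\geq0$ is the intensity
of selection relative to genetic drift. For a symmetric fitness
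function $V$ on $\{0,1\}^2$,
\begin{equation}\label{dip}
f(p)=p(1-p)\big(\alpha(1-p)+\beta p\big),
\end{equation}
with $\alpha:=V(0,1)-V(0,0)$ and $\beta:=V(1,1)-V(0,1)$. On two types,
the recombination operator of \cite{fsvz} only adds to $u$ and $v$ and
adds a multiple of $p(1-p)$ to $F$, so we omit it.

Label the alleles so that $\alpha+\beta\geq0$. If $\alpha+\beta>0$, the
dominance of the fitter allele is $h:=\alpha/(\alpha+\beta)$. Every $V$
belongs to exactly one of four classes:
\begin{itemize}
\item[(A)] $0\leq\beta\leq2\alpha$: either $1/3\leq h\leq1$, or there is no selection;
\item[(B)] $\beta=-\alpha<0$: symmetric heterozygote advantage;
\item[(C)] $-\alpha<\beta<0$: asymmetric heterozygote advantage, that is, $h>1$;
\item[(D)] $\beta>2\alpha$: either $h<1/3$, or symmetric heterozygote disadvantage.
\end{itemize}

We will also use (\ref{sde}) with a general {\it admissible} drift, by
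which we mean a Lipschitz function $F$ on $[0,1]$ with
$F(0)\geq0\geq F(1)$.

\begin{theorem}\label{wp}
For admissible $F$, equation (\ref{sde}) has a unique strong solution
from each state in $[0,1]^I$, and the solutions form a Feller process.
If $p,p'$ are driven by the same Brownian motions, have drifts
$F\leq F'$, and $p(0)\leq p'(0)$, then $p(t)\leq p'(t)$ for all $t$
almost surely.
\end{theorem}

\proof The first statement is standard; see \cite{ss80}. The second
follows from Lemma~\ref{sign} in the Appendix, applied to $p-p'$, since
$(\sigma(p)-\sigma(p'))^2\leq|p-p'|$. \eproof

The process is {\it ergodic} if it has a unique stationary distribution
and converges to it in law from every initial state. A {\it periodic
geography} is an irreducible, finite range kernel $m$ on $I=\IZ^2$ that
is invariant under a subgroup of translations of finite index.

\section{Realizable maps and the majority rule}

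In this section $F$ is a fixed admissible drift with Lipschitz constant
$L$, and $\Phi_\tau$ is the flow of the equation $\dot p=F(p)$. We
describe maps that finite groups of colonies can compute, and show that
computing a majority is enough to produce a phase transition.

A {\it module} with $k$ ports consists of a finite set $J$,
non-negative rates $m(x,y)$ and $\mu(x,i)$ for $x,y\in J$ and
$1\leq i\leq k$, and a probability vector $\pi$ on $J$. Given an input
$\theta(t)\in[0,1]^k$, its colonies evolve by
\[
dp_x=\Big[\sum_{y}m(x,y)(p_y-p_x)+\sum_{i}\mu(x,i)(\theta_i-p_x)+F(p_x)\Big]dt
+\sigma(p_x)\,dW_x ,
\]
and its {\it output} is $Y:=\sum_x\pi(x)p_x$. By Lemma~\ref{sign}, the
solution increases with the initial state, the drift and the input.

Feeding port $i$ with the output $\sum_y\pi'(y)p_y$ of a module just
means adding the migration rates $\mu(x,i)\pi'(y)$ from $y$ to $x$. The
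{\it $K$-fold replica} of a module consists of $K$ copies with
independent Brownian motions and a common input. Its output $Y^{(K)}$
is the average of their outputs.

For a constant input $\theta$, let $y^+(t,\theta)$ and $y^-(t,\theta)$
be the mean outputs when all colonies start at $1$ and at $0$,
respectively. Both are non-decreasing in $\theta$. By monotonicity and
the Markov property, $y^+$ is non-increasing in $t$ and $y^-$ is
non-decreasing in $t$. Hence
\begin{equation}\label{order}
y^-(t,\theta)\leq y^+(t',\theta)\qquad\mbox{for all }t,t'\geq0 .
\end{equation}

\begin{definition}
Let $G:[0,1]^k\to[0,1]$ be continuous and non-decreasing. A module
{\rm $\ep$-realizes $G$ at time $T$} if
\[
G(\theta)-\ep\leq y^-(T,\theta)\leq y^+(T,\theta)\leq G(\theta)+\ep
\qquad\mbox{for all }\theta .
\]
The map $G$ is {\rm realizable} if such a module and time exist for
every $\ep>0$.
\end{definition}

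\begin{lemma}\label{avg}
For each module and each $T>0$ there is a constant $C$ with the
following property. If the input is deterministic and all copies start
from the same deterministic state, then
\[
\IE\sup_{t\leq T}\big|Y^{(K)}(t)-\IE Y^{(K)}(t)\big|\leq C/\sqrt K .
\]
\end{lemma}

\proof The output of one copy is $Y(0)+\int_0^tB(r)\,dr+N(t)$, where
$|B|$ is bounded by a constant $C_0$ of the module and $N$ is a
martingale with $\langle N\rangle_t\leq t$. The copies are independent.
So the average of the $B(r)$ has variance at most $C_0^2/K$, and the
average of the $N$ has quadratic variation at most $t/K$. Doob's
inequality gives the bound with $C=C_0T+2\sqrt T$. \eproof

\begin{lemma}\label{feed}
Let a module $\ep$-realize $G$ at time $T$, and let its input
$\theta(\cdot)$ be a continuous process independent of its Brownian
motions. Let $t\geq0$, and let $\vartheta\in[0,1]^k$ be a function of
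the path $\theta(\cdot)$. Then, for every initial state,
\begin{align*}
\IE Y(t+T)&\leq\IE G(\vartheta)+\ep+\IP\{\theta(r)\not\leq\vartheta\mbox{ for some }r\in[t,t+T]\},\\
\IE Y(t+T)&\geq\IE G(\vartheta)-\ep-\IP\{\theta(r)\not\geq\vartheta\mbox{ for some }r\in[t,t+T]\}.
\end{align*}
\end{lemma}

\proof Condition on the input. If $\theta\leq\vartheta$ on $[t,t+T]$,
the module is dominated there by the solution with constant input
$\vartheta$ started from all ones at time $t$. The conditional mean of
$Y(t+T)$ is then at most $y^+(T,\vartheta)\leq G(\vartheta)+\ep$.
Otherwise it is at most $1$. The lower bound is proved in the same way.
\eproof

\begin{lemma}\label{clos}
\begin{itemize}
\item[(i)] A uniform limit of realizable maps is realizable.
\item[(ii)] If $G_1,\ldots,G_n$ on $[0,1]^k$ and $G$ on $[0,1]^n$ are
realizable, then so is $G(G_1,\ldots,G_n)$.
\item[(iii)] For $\tau\geq0$ and a probability vector $(w_i)$, the map
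$\theta\mapsto\Phi_\tau(\sum_iw_i\theta_i)$ is realizable.
\end{itemize}
\end{lemma}

\proof Part (i) is immediate from the definition.

For (ii), take modules that $\ep$-realize $G$ at time $T$ and all the
$G_j$ at a common time $T'$. Feed port $j$ of the first with the
$K$-fold replica of the module for $G_j$. Start the whole system from
all ones, with constant input $\theta$. After time $T'$ the $j$th
replica has mean output at most $G_j(\theta)+\ep$. By Lemma~\ref{avg},
if $K$ is large then, uniformly in $\theta$ and with probability at
least $1-\ep$, all $n$ outputs stay below
$\vartheta_j:=\min\{1,G_j(\theta)+2\ep\}$ on $[T',T'+T]$.
Lemma~\ref{feed} bounds the mean output at time $T'+T$ by
$G(\vartheta)+2\ep$. The lower bound, from all zeros, is analogous.
Since $G$ is uniformly continuous, (ii) follows.

For (iii), take one colony with port rates $mw_i$, where $m>L$. Its
drift is $m(\theta-p)+F(p)$, where we now write $\theta$ for
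$\sum_iw_i\theta_i$. For ordered solutions $p\leq p'$ with inputs
$\theta\leq\theta'$,
\[
\frac{d}{dt}\IE(p'-p)\leq m(\theta'-\theta)-(m-L)\,\IE(p'-p).
\]
So $y^+$ and $y^-$ converge uniformly to a common continuous limit
$H_m(\theta)$, which is therefore realizable. It is the mean of $p$ in
equilibrium. Applying the generator to $p$ and to $(p-\theta)^2$ gives,
in equilibrium,
\[
m(H_m(\theta)-\theta)=\IE F(p),\qquad
2m\,\IE(p-\theta)^2\leq2\|F\|_\infty+1 .
\]
Thus, uniformly in $\theta$,
\[
H_m(\theta)=\theta+F(\theta)/m+O(m^{-3/2})=\Phi_{1/m}(\theta)+O(m^{-3/2}).
\]
Since $\Phi_t$ has Lipschitz constant at most $e^{Lt}$, the
$(\lfloor m\tau\rfloor+1)$-fold iterate of $H_m$ converges uniformly to
$\Phi_\tau$ as $m\to\infty$. Now apply (ii) and (i). \eproof

\begin{definition}
A map $M:[0,1]^3\to[0,1]$ is a {\rm majority map} with levels
$0<\ell_0<\ell_1<1$ if $M<\ell_0$ at the three permutations of
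$(\ell_0,\ell_0,1)$, and $M>\ell_1$ at the three permutations of
$(\ell_1,\ell_1,0)$.
\end{definition}

Given a module with three ports, place a copy of it, called a {\it
cell}, at each $i\in\IZ^2$. Feed the ports of cell $i$ with the outputs
$Y_i$, $Y_{i+e_1}$ and $Y_{i+e_2}$, where $e_1,e_2$ are the unit
vectors. This defines a system (\ref{sde}) on $\IZ^2\times J$, which we
call the {\it array} of the module.

\begin{theorem}\label{array}
Suppose that a majority map with levels $\ell_0<\ell_1$ is realizable,
and let $\delta>0$. Then there are a module and $\ep>0$ with the
following property. Let $p$ solve the equations of the array with an
additional adapted drift $b_\xi$ in each colony, where
$-\ep p_\xi\leq b_\xi\leq\ep(1-p_\xi)$. Then for all $i$ and $t$,
\[
\IP\{Y_i(t)>\ell_0\}\leq\delta\ \mbox{ if }p(0)\equiv0,\qquad
\IP\{Y_i(t)<\ell_1\}\leq\delta\ \mbox{ if }p(0)\equiv1 .
\]
\end{theorem}

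\proof Choose $\gamma>0$ so that the six inequalities for $M$ hold with
margin $4\gamma$, and take a module that $\gamma$-realizes $M$ at time
$T>0$. Put $F_+(p):=F(p)+\ep(1-p)$ and $F_-(p):=F(p)-\ep p$. By
monotonicity and Gronwall's inequality, replacing $F$ by $F_\pm$
changes $y^\pm(T,\theta)$ by $O(\ep)$. Fix $\ep$ so that this change is
at most $\gamma$. Let $C_0$ bound the absolute drift of every colony of
the module under $F_\pm$, for all inputs, and set
\[
\Delta:=\gamma/C_0,\qquad n:=\lceil T/\Delta\rceil .
\]
We use the array of the $K$-fold replica, where $K$ is chosen last. We
prove the first bound. The second is obtained by reversing the order
and using $F_-$.

Call $[j\Delta,(j+1)\Delta]$ step $j$. For $i\in\IZ^2$, $j\geq0$ and a
permutation $\theta$ of $(\ell_0,\ell_0,1)$, define an auxiliary copy
of the replica, with drift $F_+$ and the Brownian motions of cell $i$,
as follows.
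\begin{itemize}
\item If $j>n$, it starts from all ones at time $(j-n)\Delta$. If
$j\leq n$, it starts from all zeros at time $0$.
\item Its input is $\theta$ until time $j\Delta$, and $(1,1,1)$ during
step $j$.
\end{itemize}
By (\ref{order}) and the monotonicity of $y^+$ in time, its mean output
at time $j\Delta$ is at most $\ell_0-2\gamma$. By the choice of
$\Delta$, the mean stays below $\ell_0-\gamma$ throughout step $j$.
Call $(i,j)$ a {\it fault} if one of the three auxiliary outputs
exceeds $\ell_0$ during step $j$. By Lemma~\ref{avg}, each point is a
fault with probability at most $q_K:=C/\sqrt K$, where $C$ does not
depend on $K$.

Whether $(i,j)$ is a fault depends only on the increments of the
Brownian motions of cell $i$ in steps $j-n,\ldots,j$. So faults at
points whose time indices agree modulo $n+1$ are independent. For $K$
large and every finite set $\Lambda$, it follows that
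\begin{equation}\label{faults}
\IP\{\mbox{all points of }\Lambda\mbox{ are faults}\}\leq q_K^{|\Lambda|/(n+1)} .
\end{equation}

Call $(i,j)$ {\it low} if $j<0$, or if $Y_i\leq\ell_0$ throughout step
$j$. Suppose that $(i,j)$ is not a fault, and that two of the cells
$i,i+e_1,i+e_2$ are low in all the steps $j-n,\ldots,j-1$. Then the
input of cell $i$ lies below that of one of the auxiliary copies until
the end of step $j$. Its drift and its starting state also lie below
those of that copy. Apply Lemma~\ref{sign}, stopped at the first time
the input of the cell exceeds the auxiliary input. It shows that cell
$i$ is dominated by the auxiliary copy, so $(i,j)$ is low.

We now use Toom's theorem (Theorem~\ref{toomthm}) with the three sets
\[
Z_U:=U\times\{-n,\ldots,-1\},\qquad U\subset\{0,e_1,e_2\},\ |U|=2 .
\]
The cone generated by $Z_{\{0,e_1\}}$ lies in $\{x_2=0\}$, and that of
$Z_{\{0,e_2\}}$ lies in $\{x_1=0\}$. Every non-zero point of the cone
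of $Z_{\{e_1,e_2\}}$ has $x_1+x_2>0$. So the cones meet only at the
origin. Since $n$ does not depend on $K$, (\ref{faults}) verifies the
hypothesis of the theorem for large $K$. Hence each $(i,j)$ is low with
probability at least $1-\delta$. \eproof

\begin{theorem}\label{many}
Suppose that a majority map is realizable for $F$, and let $k\geq1$.
Then there are a periodic geography and $\ep'>0$ such that, for all
$u',v'\in[0,\ep']$, the system (\ref{sde}) with drift
$F(p)+u'(1-p)-v'p$ has at least $2^k$ extremal stationary
distributions.
\end{theorem}

\proof Apply Theorem~\ref{array} with $\delta=1/(3k)$, and take $k$
disjoint copies of the array. Each $i=(i_1,i_2)$ then carries the same
number $N$ of colonies. Identify them with the points $(Ni_1+r,i_2)$,
$0\leq r<N$, of $\IZ^2$, in the same order for every $i$. Add migration
at rate $\ep/8$ between all nearest neighbours of $\IZ^2$. The result
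is a periodic geography. With $\ep':=\ep/2$, the added migration and
mutation contribute a drift between $-\ep p_\xi$ and $\ep(1-p_\xi)$. So
Theorem~\ref{array} applies to each of the $k$ arrays.

For $U\subset\{1,\ldots,k\}$, let $E_U$ be the closed set of states in
which cell $0$ has output at least $\ell_1$ in the arrays indexed by
$U$, and at most $\ell_0$ in the others. These $2^k$ sets are disjoint.
Start the arrays indexed by $U$ from all ones and the others from all
zeros. Then $\IP\{p(t)\in E_U\}\geq2/3$ for all $t$. Any limit point
$\nu$ of the time averages of the laws is stationary and has
$\nu(E_U)\geq2/3$.

The function $\nu\mapsto\nu(E_U)$ is affine and upper semicontinuous on
the compact convex set of stationary distributions. It therefore
attains its maximum at an extreme point $\nu_U$. Since
$\nu_U(E_U)>1/2$, the $\nu_U$ are distinct. \eproof

\section{Consequences of genetic drift}

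So far genetic drift has only been an error to be averaged away. We now
use it to build a majority map under balancing selection. Throughout
this section there is no mutation, and
\begin{equation}\label{w}
F(p)=s\,p(1-p)w(p),\qquad w>0\mbox{ on }[0,c),\qquad w<0\mbox{ on }(c,1],
\end{equation}
where $s>0$, $0<c<1$, and $w$ is Lipschitz. Set
\[
\lambda:=\exp\Big(2s\int_0^1w(p)\,dp\Big),\qquad
S_\lambda(\theta):=\frac{\lambda\theta}{1-\theta+\lambda\theta}.
\]
The map $S_\lambda$ is the two-type form of the exponential tilt used
in \cite{fsvz}. It converges uniformly to the identity as $s\to0$.

\begin{lemma}\label{token}
Let $H$ on $[0,1]^n$ be realizable, with $H(0,\ldots,0)=0$ and
$H(1,\ldots,1)=1$. Let $B_1,\ldots,B_n$ be independent Bernoulli
variables with mean $S_\lambda(\theta)$. Then
$G(\theta):=\IE H(B_1,\ldots,B_n)$ is realizable.
\end{lemma}

\proof Take a module that $\ep$-realizes $H$ at time $T$. Feed its
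$i$th port with a single colony $X_i$, which receives migrants only
from the input $\theta$, at a small rate $m$.

The map $G$ is continuous and non-decreasing, with $G(0)=0$ and
$G(1)=1$, and $y^\pm$ are monotone in $\theta$. It is therefore enough
to approximate $G$ at the points of a fine finite grid in $(0,1)$. Fix
such a point $\theta$. From any initial state, $X_i(t)$ converges in
law as $t\to\infty$ to Wright's distribution
\cite[Chapter~10]{ek86}, whose density is proportional to
\[
p^{2m\theta-1}(1-p)^{2m(1-\theta)-1}\exp\Big(2s\int_0^pw\Big).
\]
As $m\to0$, the integrals of this function over small neighbourhoods of
$0$ and $1$ are asymptotic to $1/(2m\theta)$ and
$\lambda/(2m(1-\theta))$, while the remaining integral stays bounded.
So Wright's distribution converges to the Bernoulli law with mean
$S_\lambda(\theta)$.

Choose $\eta>0$ so that changing each coordinate by at most $\eta$
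changes $H$ by at most $\ep$. Let $\vartheta_i:=\eta$ if
$X_i(t)\leq1/2$, and $\vartheta_i:=1$ otherwise. The drift of $X_i$ is
at most $m+LX_i$, so $e^{-Lr}X_i(t+r)+m(T-r)$, $0\leq r\leq T$, is a
non-negative supermartingale. Hence
\[
\IP\Big\{\sup_{t\leq r\leq t+T}X_i(r)>\vartheta_i\Big\}
\leq\frac{e^{LT}}{\eta}\Big(\IE\big[X_i(t);\,X_i(t)\leq1/2\big]+mT\Big).
\]
The right side tends to zero as $t\to\infty$ and then $m\to0$. In the
same limit $\IE H(\vartheta)$ converges to a number at most
$G(\theta)+\ep$. So for $m$ small and then $t$ large, Lemma~\ref{feed}
gives $y^+(t+T,\theta)\leq G(\theta)+3\ep$. The same argument, applied
to $1-X_i$, gives $y^-(t+T,\theta)\geq G(\theta)-3\ep$. One choice of
$m$ and $t$ serves for the whole grid. \eproof

Define non-decreasing maps of $[0,1]$ into itself by
\[
\varphi(z):=z^2+cz(1-z),\qquad
\chi_n(z):=z^n+c\big(1-z^n-(1-z)^n\big),\quad n\geq1 .
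\]
The next lemma is the only place where asymmetry is used.

\begin{lemma}\label{gates}
Suppose that $w(0)<-w(1)$. Then $\varphi\circ S_\lambda$ and all the
maps $\chi_n\circ S_\lambda$ are realizable.
\end{lemma}

\proof The flow fixes $0$ and $1$, and attracts $(0,1)$ to $c$. Apply
Lemma~\ref{token} to $H(x)=\Phi_\tau(n^{-1}\sum_ix_i)$ and let
$\tau\to\infty$. By Lemma~\ref{clos}(i), $\chi_n\circ S_\lambda$ is
realizable.

Next choose $sw(0)<b_0<b<b_1<-sw(1)$, and apply Lemma~\ref{token} to
\[
H(x_1,x_2)=\Phi_\tau\big((1-e^{-b\tau})x_1+e^{-b\tau}x_2\big).
\]
With $z=S_\lambda(\theta)$, this realizes
\begin{equation}\label{two}
z^2+z(1-z)\big[\Phi_\tau(e^{-b\tau})+\Phi_\tau(1-e^{-b\tau})\big].
\end{equation}
There is $z_0\in(0,1-c)$ such that $F(p)\leq b_0p$ on $[0,z_0]$ and
$F(p)\leq-b_1(1-p)$ on $[1-z_0,1]$. The first bound gives
$\Phi_\tau(e^{-b\tau})\leq e^{-(b-b_0)\tau}$ for large $\tau$. By the
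second, the solution started at $1-e^{-b\tau}$ is below $1-z_0$ by time
$b\tau/b_1$. Thus, for large $\tau$,
\[
c\leq\Phi_\tau(1-e^{-b\tau})\leq\Phi_{(1-b/b_1)\tau}(1-z_0),
\]
and the right side tends to $c$. So (\ref{two}) converges uniformly to
$\varphi(z)$. \eproof

A {\it word} is a finite composition of the maps $\varphi$ and
$\chi_n$. Below, a superscript on $\varphi$ or $R$ denotes iteration.

\begin{lemma}\label{step}
There is a continuous non-decreasing map $\Gamma:[0,1)\to[0,c]$ that is
a locally uniform limit of words on $[0,1)$ and satisfies
\[
\Gamma(0.4c)\leq0.1c,\qquad\Gamma(0.6c)\geq0.9c .
\]
\end{lemma}

\proof We have $\varphi(z)=cz(1+\frac{1-c}{c}z)$. On each interval
$[0,z']$ with $z'<1$ we also have $\varphi(z)\leq rz$ for some $r<1$.
Therefore
\[
\psi(z):=\lim_{j\to\infty}c^{-j}\varphi^j(z)
=z\prod_{j\geq0}\Big(1+\frac{1-c}{c}\,\varphi^j(z)\Big)
\]
exists locally uniformly on $[0,1)$, and $\psi(z)/z$ is increasing. The
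partial products show that $\varphi^j(z)=c^jz(1+O(z))$ as $z\to0$,
uniformly in $j$. Consequently
\begin{equation}\label{psi}
\psi(z)=z\big(1+z/c+O(z^2)\big).
\end{equation}
For $\gamma>0$ and $n_j=\lceil\gamma c^{-j}\rceil$, the words
$\chi_{n_j}\circ\varphi^j$ converge locally uniformly on $[0,1)$ to
\[
R_\gamma(z):=c\big(1-e^{-\gamma\psi(z)}\big).
\]
Each $R_\gamma$ is continuous and increasing, with values in $[0,c)$.
So every finite composition of such maps is also a locally uniform
limit of words.

Let $R:=R_{(1-\eta)/c}$ with $\eta>0$ small. By (\ref{psi}), uniformly
in $\eta$,
\[
\frac{R(z)}{z}=1-\eta+(1-\eta^2)\frac{z}{2c}+O(z^2).
\]
Hence there is $z_1\in(0,c)$ such that, for all small $\eta$,
\[
0.9\,\frac{z}{2c}\leq\frac{R(z)}{z}-1+\eta\leq1.1\,\frac{z}{2c},
\qquad0<z\leq z_1 .
\]
For small $\eta$ we thus have $R(z)<z$ on $(0,\frac74c\eta]$ and
$R(z)>z$ on $[\frac52c\eta,z_1]$. As $R$ is increasing,
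$R^N(\frac74c\eta)\to0$, while $R^N(\frac52c\eta)\geq z_1$ for all
large $N$.

Choose $\gamma_1$ with $R_{\gamma_1}(0.4c)=\frac74c\eta$. Since
$\psi(0.6c)\geq\frac32\psi(0.4c)$,
\[
R_{\gamma_1}(0.6c)\geq c\big(1-(1-\tfrac74\eta)^{3/2}\big)\geq\tfrac52c\eta
\]
for small $\eta$. Fix such an $\eta$, and choose $\gamma_2$ with
$R_{\gamma_2}(z_1)\geq0.9c$. Then
$\Gamma:=R_{\gamma_2}\circ R^N\circ R_{\gamma_1}$ has the required
properties for large $N$. \eproof

\begin{lemma}\label{maj}
Suppose that $w(0)<-w(1)$. There is $s_0>0$, depending only on $w$,
such that a majority map is realizable for every $s\in(0,s_0)$.
\end{lemma}

\proof Put $\ell_0:=c/4$, $\ell_1:=3c/4$ and $\omega:=c/10$. For
$\theta\in[0,1]^3$, let
$\theta_i':=(1-2\omega)\theta_i+\omega\sum_{j\neq i}\theta_j$. For a
map $G$ of one variable, set
\[
M_G(\theta):=G\Big(\tfrac13\sum_{i=1}^3G(\theta_i')\Big).
\]
This expression is symmetric in the coordinates of $\theta$. We first
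evaluate it for the map $\Gamma$ of Lemma~\ref{step}.

At $\theta=(\ell_0,\ell_0,1)$ we have $\theta_1'=\theta_2'\leq0.35c$
and $\theta_3'<1$. The inner average is at most $(0.2c+c)/3=0.4c$, so
$M_\Gamma(\theta)\leq0.1c<\ell_0$. At $\theta=(\ell_1,\ell_1,0)$ we
have $\theta_1'=\theta_2'\geq0.6c$, and all $\theta_i'<1$. The inner
average is at least $0.6c$, so $M_\Gamma(\theta)\geq0.9c>\ell_1$.

All the arguments of $\Gamma$ here are below $1$. So the same strict
inequalities hold for $M_G$, for some word $G$. Form $G_\lambda$ from
$G$ by replacing each factor $\varphi$ or $\chi_n$ with
$\varphi\circ S_\lambda$ or $\chi_n\circ S_\lambda$. Then
$G_\lambda\to G$ uniformly as $s\to0$, so $M_{G_\lambda}$ is a majority
map for all small $s$. It is realizable by Lemmas~\ref{gates} and
\ref{clos}. \eproof

\section{Ergodicity}

\begin{theorem}\label{erg}
Let $V$ belong to class (A) or (B), and let $u,v>0$. For every $I$, $m$
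and $s$, any two solutions of (\ref{sde}) driven by the same Brownian
motions satisfy
\[
\sup_{\xi\in I}\IE|p_\xi(t)-p'_\xi(t)|\leq e^{-\min(u,v)t}.
\]
In particular, the process is ergodic.
\end{theorem}

\proof Let $p^+$ and $p^-$ be the solutions started from all ones and
all zeros. Every other solution lies between them, so it suffices to
bound $\IE p^+_\xi(t)-\IE p^-_\xi(t)$. Ergodicity then follows, since a
stationary distribution exists by compactness.

{\it Class (A).} Write $f(p)=pg(p)$, where
$g(p)=(1-p)(\alpha(1-p)+\beta p)$. The derivative $g'$ is affine, with
$g'(0)=\beta-2\alpha\leq0$ and $g'(1)=-\beta\leq0$. So $g$ is
non-increasing.

Split allele $1$ into two selectively equivalent types, {\it old} and
{\it new}. Let every individual become new at rate $u$ and become type
$0$ at rate $v$, and let all individuals be old at time $0$. This is an
interacting Fleming-Viot process with three types, whose existence is
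standard (see \cite{dg99} and \cite[Theorem~2.1]{fsvz}). Let $D_\xi$
and $q_\xi$ be the old and new frequencies, and put
$p_\xi=D_\xi+q_\xi$. Writing
$({\cal M}x)_\xi:=\sum_{\xi'}m(\xi,\xi')(x_{\xi'}-x_\xi)$, we have
\begin{align*}
dD_\xi&=\big[({\cal M}D)_\xi+(sg(p_\xi)-u-v)D_\xi\big]dt+dN^D_\xi,\\
dq_\xi&=\big[({\cal M}q)_\xi+sg(p_\xi)q_\xi+u(1-q_\xi)-vq_\xi\big]dt+dN^q_\xi .
\end{align*}
The martingales of different colonies are orthogonal. Within a colony,
$d\langle N^D\rangle=D(1-D)\,dt$, $d\langle N^q\rangle=q(1-q)\,dt$ and
$d\langle N^D,N^q\rangle=-Dq\,dt$.

After enlarging the probability space, we can write
$dN^q_\xi=\sigma(q_\xi)\,dW'_\xi$ with independent Brownian motions
$W'_\xi$. Since $g(p_\xi)\leq g(q_\xi)$ and $q(0)\equiv0$,
Lemma~\ref{sign} shows that $q$ lies below the solution of (\ref{sde})
started from all zeros and driven by $W'$. Thus
\begin{equation}\label{new}
\IE q_\xi(t)\leq\IE p^-_\xi(t).
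\end{equation}

In the same way, $p$ solves (\ref{sde}) from all ones, for some
independent Brownian motions $W_\xi$. By pathwise uniqueness it is
adapted to their filtration. Put $\kappa_\xi:=\sigma(p_\xi)/p_\xi$,
with $\kappa_\xi:=0$ when $p_\xi=0$. The covariation of $D_\xi$ and
$p_\xi$ is $D_\xi(1-p_\xi)\,dt$. It follows that the martingale
$N^D_\xi-\int D_\xi\kappa_\xi\,dW_\xi$ is orthogonal to every
$W_{\xi'}$. By It\^o's representation theorem, its conditional
expectation given $W$ vanishes. Therefore
$\bar D_\xi(t):=\IE[D_\xi(t)\mid W]$ has a continuous adapted version,
with $0\leq\bar D_\xi\leq p_\xi$ and
\[
d\bar D_\xi=\big[({\cal M}\bar D)_\xi+(sg(p_\xi)-u-v)\bar D_\xi\big]dt
+\bar D_\xi\kappa_\xi\,dW_\xi .
\]
Then $r_\xi:=\bar D_\xi-e^{-ut}p_\xi$ starts at $0$ and satisfies
\[
dr_\xi=\big[({\cal M}r)_\xi+(sg(p_\xi)-u-v)r_\xi-ue^{-ut}(1-p_\xi)\big]dt
+r_\xi\kappa_\xi\,dW_\xi .
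\]
As $|r_\xi|\leq p_\xi$, we have $r_\xi^2\kappa_\xi^2\leq|r_\xi|$. So
Lemma~\ref{sign} gives $r\leq0$, and hence $\IE D_\xi(t)\leq e^{-ut}$.
Together with (\ref{new}), this yields
$\IE p^+_\xi(t)-\IE p^-_\xi(t)\leq e^{-ut}$.

{\it Class (B).} We add mutation to the duality of
\cite[Lemma~2.1]{bem07}. By symmetry, assume $u\leq v$. The variables
$x_\xi:=1-2p_\xi$ satisfy
\[
dx_\xi=\Big[({\cal M}x)_\xi+\frac{s\alpha}{2}(x_\xi^3-x_\xi)
+(v-u)(1-x_\xi)-2ux_\xi\Big]dt-\sqrt{1-x_\xi^2}\,dW_\xi .
\]
Let $n(t)$ be a finite system of particles on $I$. Each particle jumps
with rates $m$, produces two further particles at its own site at rate
$s\alpha/2$, and dies at rate $v-u$. Each pair at a common site
annihilates at rate $1$.

Applied to $x^n:=\prod_\xi x_\xi^{n_\xi}$, the generator of $x$ gives
the same result as the generator of $n$ minus the potential $2u|n|$,
where $|n|$ is the number of particles. This number is dominated by a
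linear birth process, which has all moments. The duality theorem
\cite[Section~4.4]{ek86} therefore gives, for a single initial particle
at $\xi$,
\[
\IE x_\xi(t)=\IE\Big[x(0)^{n(t)}\exp\Big(-2u\int_0^t|n(r)|\,dr\Big)\Big].
\]
On the event $n(t)=0$ the integrand does not depend on $x(0)$. On its
complement the exponential is at most $e^{-2ut}$. Hence
$\IE p^+_\xi(t)-\IE p^-_\xi(t)\leq e^{-2ut}$. \eproof

The next theorem covers class (C), and also any frequency dependent
balancing selection under which the two alleles grow at different
rates when rare.

\begin{theorem}\label{bal}
Let $f(p)=p(1-p)w(p)$, where $w$ is Lipschitz, positive on $[0,c)$ and
negative on $(c,1]$ for some $c\in(0,1)$. Assume that $w(0)\neq-w(1)$.
Then there is $s_0>0$ with the following property. For every
$s\in(0,s_0)$ and $k\geq1$, there are a periodic geography and $\ep>0$
such that, for all $u,v\in[0,\ep]$, the process has at least $2^k$
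extremal stationary distributions. When $u=v=0$, at least $2^k-2$ of
them give no mass to the states $p\equiv0$ and $p\equiv1$.
\end{theorem}

\proof Exchanging the alleles replaces $w(p)$ by $-w(1-p)$, so we may
assume $w(0)<-w(1)$. Now apply Lemma~\ref{maj} and Theorem~\ref{many}.
When $u=v=0$ the two constant states are absorbing. An extremal
stationary distribution that charges one of them is then the point mass
at that state. \eproof

\noindent{\bf Remark.} The parameter $s$ is proportional to the product
of the selection coefficient and the colony size. So $s<s_0$ can be
read as a bound on the size of the colonies, for given fitnesses.

\begin{theorem}\label{bis}
Let $V$ belong to class (D). For every $s>0$ and $k\geq1$, there are
$u,v>0$ and a periodic geography for which the process has at least
$2^k$ extremal stationary distributions.
\end{theorem}

\proof From $\alpha+\beta\geq0$ and $\beta>2\alpha$ we get $\beta>0$
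and $\beta>\alpha$. The cubic
$f(p)=\alpha p+(\beta-2\alpha)p^2-(\beta-\alpha)p^3$ has its inflection
point at
\[
p_0:=\frac{\beta-2\alpha}{3(\beta-\alpha)}\in(0,1/2].
\]
Define
\[
F(p):=s(\beta-\alpha)(p-p_0)\big(p_0^2/4-(p-p_0)^2\big).
\]
Then $F-sf$ is affine, and $F(0)>0>F(1)$. So $F$ has the form
(\ref{drift}), with $u=F(0)$ and $v=-F(1)$.

The flow of $F$ attracts $[0,p_0)$ to $p_0/2$ and $(p_0,1]$ to
$3p_0/2$. Put $\ell_0:=3p_0/4$, $\ell_1:=5p_0/4$ and
\[
M(\theta):=\Phi_\tau\Big(\tfrac13\sum_{i=1}^3\Phi_\tau(\theta_i)\Big),
\]
which is realizable by Lemma~\ref{clos}. As $\tau\to\infty$, the inner
average tends to $5p_0/6$ at $(\ell_0,\ell_0,1)$, and to $7p_0/6$ at
$(\ell_1,\ell_1,0)$. So $M$ tends to $p_0/2<\ell_0$ at the first point
and to $3p_0/2>\ell_1$ at the second. Thus $M$ is a majority map for
large $\tau$, and Theorem~\ref{many} applies. \eproof

\begin{theorem}\label{main}
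For a symmetric fitness function $V$ on $\{0,1\}^2$, the following are
equivalent.
\begin{itemize}
\item[(i)] The process is ergodic for every $I$ and $m$, and all $s,u,v>0$.
\item[(ii)] The process is ergodic for every periodic geography on
$\IZ^2$, and all $s,u,v>0$.
\item[(iii)] $V$ belongs to class (A) or class (B).
\end{itemize}
\end{theorem}

\proof Clearly (i) implies (ii), and (iii) implies (i) by
Theorem~\ref{erg}. In class (C), the function
$w(p)=\alpha(1-p)+\beta p$ changes sign once, from positive to
negative, and $w(0)=\alpha>-\beta=-w(1)$. So (ii) fails by
Theorem~\ref{bal}. In class (D) it fails by Theorem~\ref{bis}. \eproof

\section{Examples}

We conclude by applying the results to some familiar models.

{\bf Example 1.} (Directional selection.) The additive stepping-stone
model of \cite{su86} has $h=1/2$. A deleterious allele that is
partially or completely recessive corresponds to $1/2<h\leq1$. By
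Theorem~\ref{erg}, all these models are exponentially ergodic on every
geography, however small the positive mutation rates are compared with
selection.

{\bf Example 2.} (Competing populations.) Model II of \cite{bem07} has
selection term $sp(1-p)(1-\mu p)$. Take $s>0$ and add two-way mutation.
By Theorem~\ref{main}, the model is ergodic for all geographies and
rates if and only if
\[
\mu\in[-1,1]\cup\{2\}.
\]
Heterozygote advantage is the range $\mu>1$. Within this range, the
symmetric value $\mu=2$ is the only one for which uniqueness holds
regardless of the geography. This does not conflict with the
coexistence conjectures of \cite{bem07}, which concern translation
invariant kernels.

{\bf Example 3.} (No genetic drift.) Let $V$ belong to class (C), let
$u,v>0$, and remove the noise from (\ref{sde}). The function
$F(p)/(p(1-p))$ is strictly decreasing, so $F$ has a single zero, which
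attracts $[0,1]$. Every solution lies between the spatially constant
solutions started at $0$ and at $1$, and hence converges to this zero.
So on the geography of Theorem~\ref{bal}, the same forces give one
equilibrium without genetic drift and at least $2^k$ with it.

{\bf Example 4.} (Infinitely many alleles.) Let a compact type space be
the disjoint union of closed sets $E_0$ and $E_1$, and let $V$ be
constant on each $E_i\times E_j$. Let mutation be parent independent,
with total rate $u$ into $E_1$ and $v$ into $E_0$. The mass of $E_1$
then solves (\ref{sde}). So Theorems~\ref{bal} and \ref{bis} give
non-ergodic interacting Fleming-Viot processes with irreducible,
non-atomic mutation.

\section{Appendix}

\noindent Part 1. A comparison lemma.

The following is the usual Yamada-Watanabe argument.

\begin{lemma}\label{sign}
Let $r_\xi$, $\xi\in I$, be continuous semimartingales with values in
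$[-1,1]$, with $r_\xi(0)\leq0$ and $dr_\xi=b_\xi\,dt+dN_\xi$, where the
$b_\xi$ are uniformly bounded. Suppose that, for some $C\geq0$ and up
to a stopping time $\tau$, we have $d\langle N_\xi\rangle\leq|r_\xi|\,dt$
and
\[
b_\xi\leq Cr_\xi+\sum_{\xi'}m(\xi,\xi')r_{\xi'}^+\qquad\mbox{on }\{r_\xi>0\}.
\]
Then almost surely $r_\xi(t\wedge\tau)\leq0$ for all $\xi$ and $t$.
\end{lemma}

\proof We have
$\int_0^{t\wedge\tau}1_{\{r_\xi>0\}}r_\xi^{-1}\,d\langle N_\xi\rangle\leq t$.
So the local time of the stopped process at $0$ vanishes
\cite[Lemma~IX.3.3]{ry99}. By Tanaka's formula, the function
$e(t):=\sup_\xi\IE r_\xi^+(t\wedge\tau)$ satisfies
$e(t)\leq(C+\rho)\int_0^te(t')\,dt'$. Hence $e\equiv0$, and continuity
of the paths finishes the proof. \eproof

\noindent Part 2. Toom's theorem.

We use the stability theorem for monotone binary tessellations with
finite memory \cite[Theorem~5]{toom} in the following form.

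\begin{theorem}[Toom]\label{toomthm}
Let $Z_1,\ldots,Z_r$ be finite non-empty subsets of
$\IZ^2\times\{-1,-2,\ldots\}$, and suppose that the convex cones they
generate have only the origin in common. For every $\delta>0$ there is
$q>0$ with the following property. Let ${\cal E}$ be a random subset of
$\IZ^2\times\{0,1,\ldots\}$ with
$\IP\{\Lambda\subset{\cal E}\}\leq q^{|\Lambda|}$ for every finite
$\Lambda$. Let $x$ be a random $\{0,1\}$-valued field on
$\IZ^2\times\IZ$ that vanishes at negative times, and such that
$x(a)=0$ whenever $a\notin{\cal E}$ and $x$ vanishes on $a+Z_l$ for
some $l$. Then $\IP\{x(a)=1\}\leq\delta$ for all $a$.
\end{theorem}

Toom's statement concerns the field that equals $1$ on ${\cal E}$ and
elsewhere follows the monotone rule with zero-sets $Z_1,\ldots,Z_r$. By
induction on time, that field dominates $x$. In the proof of
Theorem~\ref{array}, ${\cal E}$ is the set of faults and $x$ is the
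indicator of the points that are not low.

\begin{thebibliography}{99}

\bibitem{bem07} J. Blath, A. Etheridge and M. Meredith. Coexistence in
locally regulated competing populations and survival of branching
annihilating random walk. {\it Ann. Appl. Probab.} {\bf 17} (2007),
1474--1507.

\bibitem{bu00} R. B\"urger. {\it The Mathematical Theory of Selection,
Recombination, and Mutation.} Wiley, 2000.

\bibitem{cp14} J. T. Cox and E. A. Perkins. A complete convergence
theorem for voter model perturbations. {\it Ann. Appl. Probab.}
{\bf 24} (2014), 150--197.

\bibitem{dg99} D. A. Dawson and A. Greven. Hierarchically interacting
Fleming-Viot processes with selection and mutation: multiple space time
scale analysis and quasi-equilibria. {\it Electron. J. Probab.} {\bf 4}
(1999), no.~4.

\bibitem{dg11} D. A. Dawson and A. Greven. Duality for spatially
interacting Fleming-Viot processes with mutation and selection.
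arXiv:1104.1099.

\bibitem{df16} R. Durrett and W.-T. Fan. Genealogies in expanding
populations. {\it Ann. Appl. Probab.} {\bf 26} (2016), 3456--3490.

\bibitem{ek86} S. N. Ethier and T. G. Kurtz. {\it Markov Processes:
Characterization and Convergence.} Wiley, 1986.

\bibitem{fsvz} S. Feng, B. Schmuland, J. Vaillancourt and X. Zhou.
Reversibility of interacting Fleming-Viot processes with mutation,
selection, and recombination. {\it Canad. J. Math.} {\bf 63} (2011),
104--122.

\bibitem{hs16} J. Hofbauer and L. Su. Global stability of spatially
homogeneous equilibria in migration-selection models. {\it SIAM J.
Appl. Math.} {\bf 76} (2016), 578--597.

\bibitem{ry99} D. Revuz and M. Yor. {\it Continuous Martingales and
Brownian Motion.} Third edition, Springer, 1999.

\bibitem{ss80} T. Shiga and A. Shimizu. Infinite dimensional stochastic
differential equations and their applications. {\it J. Math. Kyoto
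Univ.} {\bf 20} (1980), 395--416.

\bibitem{su86} T. Shiga and K. Uchiyama. Stationary states and their
stability of the stepping stone model involving mutation and selection.
{\it Probab. Theory Related Fields} {\bf 73} (1986), 87--117.

\bibitem{ss08} A. Sturm and J. M. Swart. Voter models with
heterozygosity selection. {\it Ann. Appl. Probab.} {\bf 18} (2008),
59--99.

\bibitem{toom} A. L. Toom. Stable and attractive trajectories in
multicomponent systems. In {\it Multicomponent Random Systems} (R. L.
Dobrushin and Ya. G. Sinai, eds.), 549--575. Dekker, 1980.

\bibitem{vn56} J. von Neumann. Probabilistic logics and the synthesis of
reliable organisms from unreliable components. In {\it Automata
Studies}, 43--98. Princeton University Press, 1956.

\end{thebibliography}

\end{document}
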